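\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Uniqueness of the optimal doping and a pressure sum rule\\ in the extended Hubbard model of the cuprate superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d$-wave BCS equation of the extended Hubbard model is analyzed at arbitrary coupling $V$, for in-plane hoppings $0\le t'\le t/2$ and interlayer hopping $t_z$. We prove that the critical temperature forms a single dome as a function of the hole content above the level $0.451\,t_z$, and over the whole doping range if its maximum $T_m$ exceeds $24\,t_z$. The optimal chemical potential lies within $2t_z+2.1\,T_m$ of the van~Hove energy, on a definite side of it. Some condition on $t_z$ is necessary, since the dome can split at weak coupling. We then show that $T_m$ strictly decreases with each of $4t-8t'$, $4t+8t'$ and $t_z$. It follows that the relative change of $|V|$ under pressure is a weighted mean of the relative changes of these three energies and of $T_m$. This gives two-sided bounds on the coupling which require no knowledge of the pressure-induced charge transfer.
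\end{abstract}
\maketitle

\section{Introduction}

Few properties of the cuprate superconductors are as reproducible as the dome traced by the critical temperature $T_c$ as a function of the hole content $\rho$.~\cite{Zhang} Pressure $P$ both moves a sample along this dome and deforms the dome itself. Experiments are therefore usually read through the decomposition~\cite{Neumeier,Schilling}
\begin{equation}
\frac{dT_c}{dP}=\frac{\partial T_c}{\partial P}+\frac{\partial T_c}{\partial\rho}\frac{d\rho}{dP},
\label{eq:split}
\end{equation}
whose first, `intrinsic' term is about $+1.5$~K/GPa in many optimally doped compounds.~\cite{Schilling}

Angilella, Pucci, and Siringo~\cite{APS} evaluated both terms in the mean-field theory of the extended Hubbard model.~\cite{Micnas} For band parameters appropriate to Bi2212 they obtained a dome numerically. They then combined a model of the orbital overlaps with Hall data, and extracted a pressure-dependent inter-site coupling from the measured $T_c(P)$. Schilling~\cite{Schilling} argued from the exponential BCS formula that the intrinsic rise of $T_c$ must come from the coupling. Later work has refined the fits~\cite{Chen} or computed the input from first principles,~\cite{Cui,Tang} always for particular materials.

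Much less is known for general parameters. The enhancement of $T_c$ near a van~Hove singularity is classical,~\cite{Hirsch,Markiewicz} and mean-field phase diagrams of the model have been computed many times.~\cite{Micnas,Hutchinson} Langmann, Triola, and Balatsky~\cite{Langmann} showed, by a weak-coupling expansion, that finite-range attractions produce a dome in the continuum $s$-wave problem. That argument does not exclude several maxima, and several maxima do occur for finite-range attractions on a lattice.~\cite{Boudjada} Shimahara~\cite{Shimahara} found that interlayer hopping can either raise or lower $T_c$ at fixed density. We know of no proof that the model of Ref.~\onlinecite{APS} has just one optimal doping, or that its optimal $T_c$ responds with a definite sign to the band parameters.

In this paper we settle both points, with no expansion in the coupling and no approximation to the density of states. In Sec.~II we recall the model, prove that the dome is single, locate its top, and show that a restriction on the interlayer hopping is needed. In Sec.~III we derive an exact sum rule for the intrinsic term at optimal doping, and turn it into bounds on the pressure dependence of the coupling. Section~IV contains our conclusions. The estimates on the pairing kernel, and the examples of split domes, are worked out in the Appendices.

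\section{Mean-field theory at ambient pressure}

\subsection{The model}

We take the model of Ref.~\onlinecite{APS}, with $k_B$ and the lattice spacings set to one. Holes move in the band
\begin{equation}
\varepsilon_{\bf k}=-2t(\cos k_x+\cos k_y)+4t'\cos k_x\cos k_y-2t_z\cos k_z ,
\end{equation}
where $t>0$, $0\le t'\le t/2$ and $t_z\ge0$. (A particle-hole transformation covers negative $t'$.) They interact in the singlet channel through $U+2V(\cos k_x\cos k_x'+\cos k_y\cos k_y')$, with $V<0$. We measure the chemical potential $\mu$ from the van~Hove energy $-4t'$ of one plane, so that $\xi_{\bf k}=\varepsilon_{\bf k}+4t'-\mu$.

The $d$-wave factor of the linearized gap equation does not contain $U$. As in the pressure analysis of Ref.~\onlinecite{APS}, we consider this branch only. It reads $|V|\chi=1$, where
\begin{equation}
\chi(\mu,T)=\langle D_{\bf k}^2\,K_T(\xi_{\bf k})\rangle,\qquad
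K_T(\xi)=\frac{\tanh(\xi/2T)}{2\xi},\qquad D_{\bf k}=\cos k_x-\cos k_y ,
\end{equation}
and the brackets denote a Brillouin zone average. The hole content is
\begin{equation}
\rho(\mu,T)=\big\langle (e^{\xi_{\bf k}/T}+1)^{-1}\big\rangle .
\end{equation}
We define $T_c(\rho)$ as the supremum of the temperatures at which $|V|\chi>1$ at the given $\rho$.

Both $\chi$ and $\rho$ are real-analytic for $T>0$. One has $\partial_\mu\rho>0$, $\partial_T\chi<0$, $0<\chi\le1/4T$, and $\chi\to0$ as $|\mu|\to\infty$. Primes on $\chi$ denote derivatives with respect to $\mu$, and $\chi_0$ denotes $\chi$ at $t_z=0$. We shall use the energies
\begin{equation}
A=4t-8t',\qquad B=4t+8t',\qquad \tau=2t_z,\qquad T_0=\frac{\sqrt2}{\pi}\,t_z\simeq0.450\,t_z .
\end{equation}
The band of one plane extends from $A$ below its saddle point to $B$ above it, and $0\le A\le B$.

The in-plane problem simplifies in the variables $X=\cos\frac12(k_x-k_y)$ and $Y=\cos\frac12(k_x+k_y)$. The two half-angles may be taken independent and uniform, and $D_{\bf k}^2=4(1-X^2)(1-Y^2)$. With the weight $D_{\bf k}^2$, therefore, $X$ and $Y$ are independent, each with density $(2/\pi)\sqrt{1-X^2}$. Setting $\alpha=|X-Y|/2$ and $\beta=|X+Y|/2$, the in-plane energy measured from the saddle point becomes
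\begin{equation}
E=-4tXY+4t'(X^2+Y^2)=B\alpha^2-A\beta^2 .
\end{equation}
Hence
\begin{equation}
\chi=\int_0^1\!\!\int_0^1 d\alpha\,d\beta\; g(\alpha,\beta)\,\bar K(B\alpha^2-A\beta^2-\mu),
\qquad \bar K(s)=\langle K_T(s+\tau\cos k_z)\rangle ,
\label{eq:chi}
\end{equation}
where
\begin{equation}
g=\frac{32}{\pi^2}\sqrt\Lambda,\qquad \Lambda=(1-\alpha^2-\beta^2)^2-4\alpha^2\beta^2
\label{eq:g}
\end{equation}
for $\alpha+\beta\le1$, and $g=0$ otherwise. The weight $g$ is symmetric and nonincreasing in each argument. At fixed $\alpha\beta$ it is nonincreasing in $\alpha^2+\beta^2$.

Let $N(E)$ be the density of $E$ under $g$, i.e., the $d$-wave weighted density of states of one plane. It is positive on $(-A,B)$, and it has two further properties.

(N1) \emph{$N$ is a positive superposition of `edges' $x^{-1/2}G(x)$, $x=E-E_0>0$. Here $E_0\le0$, and $G\ge0$ is nonincreasing, not identically zero, and of bounded support.} Indeed, fixing $\beta<1$ gives such an edge, with $E_0=-A\beta^2$ and $G(x)=g(\sqrt{x/B},\beta)/2\sqrt B$.

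(N2) \emph{$N(E)$ and $N(-E)$ are nonincreasing for $E>0$, and $N(-E)\le N(E)$.} For $A=0$ this follows from (N1). For $A>0$ and $E>0$,
\begin{equation}
N(E)=\frac1{4\sqrt{AB}}\int_0^\infty \frac{dy}{\sqrt{y(y+E)}}\;
g\Big(\sqrt{\tfrac{y+E}{B}},\sqrt{\tfrac yA}\Big),
\end{equation}
and $N(-E)$ is the same integral with $A$ and $B$ interchanged. Both decrease with $E$. The interchange preserves the product of the arguments of $g$, and adds $E(1/A-1/B)\ge0$ to the sum of their squares, which proves the inequality.

By (N2), the level set $\{N>\ell\}$ is an interval with end points $-a(\ell)$ and $b(\ell)$, where $0\le a\le b$. Thus
\begin{equation}
\chi(\mu,T)=\int_0^\infty d\ell\int_{-a(\ell)}^{b(\ell)}dE\,\bar K(\mu-E).
\label{eq:layers}
\end{equation}

\subsection{The approach}

Equation~(\ref{eq:layers}) is the convolution of a single-peaked density with a kernel, but this alone does not make $\chi$ single-peaked. Wintner's theorem on symmetric unimodal functions~\cite{Wintner} disposes only of the case $t'=t_z=0$. Ibragimov's theorem~\cite{Ibragimov} requires a log-concave kernel, whereas $K_T$ decays as $1/|\xi|$.

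We shall instead show that every stationary point of $\chi$ is a maximum. We need three facts about the kernel, which are proved in Appendix~A. Let $\lambda=6/(5\pi T)$.

(K1) \emph{There is $s_0>0$ such that $\psi=K_T''+\lambda K_T'$ is positive for $s<-s_0$ and negative for $s>-s_0$.}

(K2) \emph{The function $F(m)=\int_0^\infty x^{-1/2}K_T(m-x)\,dx$ satisfies $F''+\lambda F'<0$ for all $m\ge0$. On this half-line $F'$ changes sign once, from positive to negative, at $m=cT$. The pure number $c$ obeys $\pi/\sqrt3<c<2\pi/3$.}

(K3) \emph{For $T\ge T_0$, the odd function $W=-\bar K'$ is positive for $s>0$, and $W(u)<W(v)$ whenever $0\le u<v$ and $u+v\le2\tau$.}

We also use a standard single-crossing argument.~\cite{Karlin} If $\varphi(x)$ is negative for $0<x<x_0$ and positive for $x>x_0$, and $G$ is as in (N1), then
\begin{equation}
\int_0^\infty x^{-1/2}G(x)\varphi(x)\,dx<G(x_0)\int_0^\infty x^{-1/2}\varphi(x)\,dx .
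\label{eq:cross}
\end{equation}
This holds because $[G(x)-G(x_0)]\varphi(x)$ is nonpositive, and is negative on a set of positive measure.

Let $T\ge T_0$. We divide the $\mu$ axis into three parts.

(i) $\mu<0$. From Eq.~(\ref{eq:layers}),
\begin{equation}
\chi'=\int d\ell\,[\bar K(\mu+a)-\bar K(\mu-b)] .
\end{equation}
For every nonempty level set $|\mu+a|<|\mu-b|$, and $\bar K$ decreases with $|s|$ by (K3). Hence $\chi'>0$. The same formula gives $\chi'(0)=0$ for $t'=0$. For $t'>0$ it gives $\chi'(0)>0$, since then $b>a$ for all small $\ell$.

(ii) $0\le\mu\le\tau$. One more derivative yields
\begin{equation}
\chi''=\int d\ell\,[W(\mu-b)-W(\mu+a)] .
\end{equation}
If $b\ge\mu$, then $W(\mu-b)\le0\le W(\mu+a)$, and the two do not both vanish. If $b<\mu$, then (K3) applies with $u=\mu-b$ and $v=\mu+a$, because $a\le b$ gives $u+v\le2\mu\le2\tau$. Hence $\chi''<0$.

(iii) $\mu\ge\tau$. By (N1), $\chi''+\lambda\chi'$ is a positive superposition, over the edges and over $k_z$, of the integrals
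\begin{equation}
\int_0^\infty x^{-1/2}G(x)\,\psi(m-x)\,dx,\qquad m=\mu+\tau\cos k_z-E_0\ge0 .
\end{equation}
By (K1), Eq.~(\ref{eq:cross}) applies with $x_0=m+s_0$. Each integral is therefore less than $G(x_0)[F''(m)+\lambda F'(m)]$, which is nonpositive by (K2). Hence
\begin{equation}
\chi''+\lambda\chi'<0 .
\end{equation}
Likewise, taking $\varphi(x)=K_T'(m-x)$ and $x_0=m$ gives $\chi'<0$ for $\mu\ge\tau+cT$.

In all three regions, $\chi'=0$ implies $\chi''<0$. Two such maxima would enclose a minimum, so there is only one. We have proved the following.

\emph{For $T\ge T_0$, $\chi$ has exactly one stationary point in $\mu$. It is a nondegenerate maximum, and it lies in $[0,\tau+cT)$. It lies at $\mu=0$ only if $t'=0$.}

The argument used only (N1) and (N2). It therefore applies also when $N$ is replaced by a single edge with $E_0=0$, in which case the maximum is at positive $\mu$. For $\chi_0$ it holds at every $T>0$. Since
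\begin{equation}
\chi(\mu,T)=\langle\chi_0(\mu+\tau\cos k_z,T)\rangle ,
\label{eq:average}
\end{equation}
we also find, at every $T>0$,
\begin{equation}
\chi'>0\ \ \text{for}\ \ \mu<-\tau,\qquad \chi'<0\ \ \text{for}\ \ \mu\ge\tau+cT .
\label{eq:flanks}
\end{equation}

\subsection{The dome}

We now pass from fixed $\mu$ to fixed $\rho$. As $T\to0$ at fixed $0<\rho<1$, the chemical potential tends to an interior point of the band. The weighted density of states is bounded below near that point, so $\chi$ diverges and $T_c(\rho)>0$.

The function $\max_\mu\chi$ decreases continuously and strictly with $T$, from infinity to zero. Let $T_m$ be the temperature at which it equals $1/|V|$, so that $T_c(\rho)\le T_m$. Assume $T_m>T_0$. Let $\mu_{\rm opt}$ be the unique maximum of $\chi(\cdot,T_m)$, and let $\rho_{\rm opt}=\rho(\mu_{\rm opt},T_m)$.

Since $\chi'=0$ at this point, the temperature derivative of $\chi$ at fixed $\rho$ equals $\partial_T\chi<0$ there. By the implicit function theorem, $T_c(\rho)$ is analytic near $\rho_{\rm opt}$, with $T_c(\rho_{\rm opt})=T_m$, zero slope, and curvature
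\begin{equation}
\frac{\partial^2T_c}{\partial\rho^2}=-\frac{\chi''}{(\partial_\mu\rho)^2\,\partial_T\chi}<0 .
\label{eq:curv}
\end{equation}

Call a temperature $T<T_m$ \emph{regular} if the equation $|V|\chi(\mu,T)=1$ has exactly two solutions $\mu$, and $|V|\chi>1$ precisely between them. This interval always contains $\mu_{\rm opt}$, because $\partial_T\chi<0$. By Sec.~II\,B, every positive $T$ in $[T_0,T_m)$ is regular.

Suppose that all temperatures in $[T_1,T_m)$ are regular. For any $T'$ in this range, the region $\{(\mu,T):T>T',\ |V|\chi>1\}$ is connected. Its image under the continuous map $\rho(\mu,T)$ is $\{\rho:T_c(\rho)>T'\}$, which is thus an interval containing $\rho_{\rm opt}$. Hence, where it exceeds $T_1$, $T_c$ is monotonic on each side of $\rho_{\rm opt}$. The monotonicity is strict: $|V|\chi=1$ holds at $T=T_c(\rho)$ by continuity, so each value of $T_c$ is taken at most twice.

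It remains to examine temperatures below $T_0$, when $t_z>0$. By Eq.~(\ref{eq:flanks}), they are all regular if $|V|\chi(\mu,T_0)>1$ on the window $-\tau\le\mu\le\tau+cT_0$. We show that this is so when $T_m\ge24t_z$.

In the window, $|\mu+\tau\cos k_z|+2T_0<6t_z$. The inequality $K_T(\xi)\ge1/(2|\xi|+4T)$ then gives
\begin{equation}
\chi(\mu,T_0)>\int d\ell\,[L_1(a)+L_1(b)],\qquad
2L_1(b)=\ln\Big(1+\frac b{6t_z}\Big)\ge\ln(1+4y),
\end{equation}
where $y=b/T_m$. On the other hand, $1/|V|\le\max_\mu\chi_0(\mu,T_m)$ by Eq.~(\ref{eq:average}), and this maximum is attained in $[0,2.1T_m]$. The inequality $K_T(\xi)\le\min(1/4T,1/2|\xi|)$ gives
\begin{equation}
\frac1{|V|}\le\int d\ell\,[L_2(a)+L_2(b)],\qquad
2L_2(b)=\begin{cases}y/2,& y\le4.1,\\ 2.05+\ln[(y-2.1)/2],& y\ge4.1 .\end{cases}
\end{equation}
For $y\le4.1$ one has $L_1\ge L_2$ by concavity, since $\ln17.4>2.05$. For $y\ge4.1$ the same follows from $\ln8>2.05$. This establishes our first result.

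\medskip
\emph{Let $0\le t'\le t/2$, and let $V<0$ be any coupling for which $T_m>T_0$. The hole contents with $T_c>T_0$ form an interval. On it, $T_c$ rises strictly up to a unique $\rho_{\rm opt}$, where it has a nondegenerate maximum, and falls strictly afterwards. The optimal chemical potential obeys}
\begin{equation}
0\le\mu_{\rm opt}<2t_z+c\,T_m,\qquad 1.81<c<2.10,
\label{eq:loc}
\end{equation}
\emph{with equality on the left only for $t'=0$. If $T_m\ge24t_z$, the strict rise and fall extend over the whole range $0<\rho<1$. In particular, for $t_z=0$ they do so at every coupling.}
\medskip

Thus, for $t'>0$, the optimum is never at the van~Hove energy. It is always displaced towards the wider part of the band.

The constant $c$ cannot be lowered. For $t_z=0$ and $t'=t/2$, $N$ is a single edge with $G$ continuous and $G(0)>0$. By dominated convergence, $T^{3/2}\chi'(mT,T)$ tends as $T\to0$ to $G(0)F'(m)$, with $F$ evaluated at $T=1$. Hence $\mu_{\rm opt}/T_m\to c$ as $V\to0$.

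The level $T_0$ is also close to the best possible. In Appendix~B we show that it cannot be replaced by $0.4\,t_z$. We also show there that for $t'=0$ and any $0<t_z<2t$ the dome splits at sufficiently weak coupling.

The Bi2212 parameters of Ref.~\onlinecite{APS} are $t=50$, $t'=22.5$ and $t_z=5$~meV. They give $T_0\simeq26$~K, well below the optimal $T_c$ of that compound, to whose data $V$ was fitted. Our result covers the part of their curve above this level. It does not cover the tails below it, since the condition $T_m\ge24t_z$ is not met.

\section{Extension to nonzero pressure}

We now let $t$, $t'$, $t_z$, $V$ and $\rho$ be arbitrary differentiable functions of $P$. We assume $0\le t'<t/2$ and $T_m>T_0$. If $t_z$ vanishes identically, the terms containing it are to be omitted.

By Sec.~II, $\partial T_c/\partial\rho$ vanishes at $\rho_{\rm opt}$. There, both $dT_c/dP$ and its intrinsic part equal $dT_m/dP$. To find this quantity we need the derivatives of $\chi$ with respect to the band parameters at $(\mu_{\rm opt},T_m)$. Each is an integral of a function that changes sign, but the condition $\chi'=0$ turns out to fix the sign of all three.

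We begin with the interlayer hopping. Let $\mu_0$ be the maximum of $\chi_0(\cdot,T_m)$, and write $m=\mu_{\rm opt}+\tau\cos k_z$. By Eq.~(\ref{eq:average}), $\langle\chi_0'(m)\rangle=0$. Therefore
\begin{equation}
\tau\,\partial_\tau\chi=\langle\tau\cos k_z\,\chi_0'(m)\rangle=\langle(m-\mu_0)\,\chi_0'(m)\rangle<0 .
\end{equation}

For the in-plane parameters we write Eq.~(\ref{eq:chi}) as
\begin{equation}
\chi=\int_0^1d\beta\;h_\beta(\mu+A\beta^2),\qquad
h_\beta(m)=\int_0^1d\alpha\;g(\alpha,\beta)\,\bar K(B\alpha^2-m).
\end{equation}
Each $h_\beta$ is the convolution of $\bar K$ with a single edge. By Sec.~II\,B, $h_\beta'$ changes sign once, from positive to negative, at a point $m_\beta>0$.

We claim that $m_\beta$ is nonincreasing in $\beta$. From Eq.~(\ref{eq:g}),
\begin{equation}
\frac{\partial^2\ln\Lambda}{\partial(\alpha^2)\,\partial(\beta^2)}
=-\frac{2\Lambda+4[1-(\alpha^2-\beta^2)^2]}{\Lambda^2}<0 .
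\end{equation}
For $\beta_2>\beta_1$, the ratio $r(\alpha)=g(\alpha,\beta_2)/g(\alpha,\beta_1)$ is therefore nonincreasing on $[0,1-\beta_1)$. Put $m=m_{\beta_1}$ and $\alpha_0=\sqrt{m/B}$. The function $W(B\alpha^2-m)$ has the sign of $\alpha-\alpha_0$. Its integral against $g(\alpha,\beta_1)$ is $h'_{\beta_1}(m)=0$, so $\alpha_0<1-\beta_1$. Hence
\begin{equation}
h_{\beta_2}'(m)=\int_0^{1-\beta_1} d\alpha\;g(\alpha,\beta_1)\,[r(\alpha)-r(\alpha_0)]\,W(B\alpha^2-m)\le0 ,
\end{equation}
which proves the claim.

Now $h_\beta'(\mu_{\rm opt}+A\beta^2)$ has the sign of $m_\beta-\mu_{\rm opt}-A\beta^2$, which is strictly decreasing in $\beta$. Its integral over $\beta$ is $\chi'=0$. It must therefore be positive below some $\beta_0\in(0,1)$ and negative above it. Consequently
\begin{equation}
\partial_A\chi=\int_0^1d\beta\,(\beta^2-\beta_0^2)\,h_\beta'(\mu_{\rm opt}+A\beta^2)<0 .
\end{equation}
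This argument used neither $A\le B$ nor the sign of $\mu_{\rm opt}$. Equation~(\ref{eq:chi}) is invariant under $A\leftrightarrow B$, $\mu\to-\mu$, so $\partial_B\chi<0$ as well.

The four numbers
\begin{equation}
p_T=-|V|\,T\partial_T\chi,\quad p_A=-|V|A\,\partial_A\chi,\quad
p_B=-|V|B\,\partial_B\chi,\quad p_z=-|V|\,\tau\,\partial_\tau\chi ,
\end{equation}
evaluated at the optimum, are thus all positive. Moreover, $\chi$ is homogeneous of degree $-1$ in $(\mu,T,A,B,\tau)$. Euler's identity, together with $\chi'=0$ and $|V|\chi=1$, shows that they add up to one. Differentiating $|V|\chi=1$ along the optimum, which varies smoothly because $\chi''<0$, gives our second result.

\medskip
\emph{At fixed $V$, the optimal critical temperature decreases strictly with each of $A$, $B$ and $t_z$. Under pressure,}
\begin{equation}
\frac{d\ln|V|}{dP}=p_T\frac{d\ln T_m}{dP}+p_A\frac{d\ln A}{dP}+p_B\frac{d\ln B}{dP}+p_z\frac{d\ln t_z}{dP},
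\label{eq:sum}
\end{equation}
\emph{where the weights are positive and $p_T+p_A+p_B+p_z=1$.}
\medskip

The result extends to finite pressures. Regard $|V|=1/\max_\mu\chi$ as a function of $(T_m,A,B,t_z)$. The domain $T_m>T_0$, $0<A\le B$ is convex in the logarithms of these variables. Integrating along the straight segment between the values at $0$ and at $P$, we obtain
\begin{equation}
\min_Z\frac{Z(P)}{Z(0)}\;\le\;\frac{V(P)}{V(0)}\;\le\;\max_Z\frac{Z(P)}{Z(0)},
\qquad Z\in\{T_m,A,B,t_z\}.
\label{eq:bracket}
\end{equation}
Neither the Hall coefficient nor a model of the overlaps enters these bounds. The lower one can even be used with a single sample that is optimally doped at $P=0$. Its measured $T_c(P)$ never exceeds $T_m(P)$, whatever the charge transfer, and may therefore replace $T_m(P)$ on the left.

Equation~(\ref{eq:sum}) identifies the possible origins of a positive intrinsic term. If compression increases $B$ and $t_z$, then $T_m$ can rise only if $|V|$ grows or $A$ falls. The first alternative is the one proposed in Ref.~\onlinecite{Schilling}, and it is forced whenever $t'/t$ does not increase and $t$ and $t_z$ do not decrease. The second is a flattening of the band between the zone center and the saddle point. It is in the spirit of the extended saddle point picture~\cite{Abrikosov} and of the empirical correlation of $T_m$ with $t'/t$.~\cite{Pavarini}

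The second alternative is in fact active in Ref.~\onlinecite{APS}. Its overlap laws are asymptotically $t\propto e^{-5a_x/24a_0}$ and $t'\propto e^{-a_x/2a_0}$, with $a_x$ the lattice spacing and $a_0$ the Bohr radius. Under compression $A$ then changes with the sign of $5t/6-4t'$, which is negative for the parameters used there.

As an illustration of the bounds, suppose that all hoppings scale as $a_x^{-n}$, with $n<4.5$. Take also the empirical law $T_m\propto a_x^{-4.5}$ of Ref.~\onlinecite{Schilling}. Then, whatever the strength of the coupling,
\begin{equation}
n<-\frac{d\ln|V|}{d\ln a_x}<4.5 .
\end{equation}
More generally, if $|V|$ grows faster than $A$, $B$ and $t_z$, then $T_m$ must grow faster still. This is a parameter-free test of any proposed identification of $V$ within the model.

The restriction to optimal doping cannot be dropped. At fixed $\rho$ and large $|V|$, an expansion in $\varepsilon_{\bf k}/T$, using $\langle\varepsilon_{\bf k}\rangle=0$ and $\langle D_{\bf k}^2\varepsilon_{\bf k}\rangle=-2t'$, gives
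\begin{equation}
T_c=|V|\,K_1(\nu)+2t'\,\frac{K_1'(\nu)}{K_1(\nu)}+O(|V|^{-1}),\qquad \nu=\ln\frac{\rho}{1-\rho},
\end{equation}
where $K_1$ is the kernel at $T=1$. For $\rho<1/2$ and $t'>0$ the second term is positive, so a uniform widening of the band \emph{raises} $T_c$. Similarly, the enhancement by $t_z$ found in Ref.~\onlinecite{Shimahara} occurs away from the optimum.

\section{Conclusions}

We have shown that the dome computed for one set of parameters in Ref.~\onlinecite{APS} is a property of the $d$-wave gap equation for all $0\le t'\le t/2$ and all couplings, above a level $T_0$ set by the interlayer hopping. Its top is unique, and is confined near the van~Hove energy by Eq.~(\ref{eq:loc}). For sufficiently two-dimensional bands the dome is single all the way down, while interlayer hopping can split it at weak coupling.

At the top of the dome, the intrinsic effect of pressure obeys the sum rule~(\ref{eq:sum}), in which every sign is known. The fitted pressure dependence of the coupling can thus be replaced by the bounds~(\ref{eq:bracket}), which do not involve the charge transfer.

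These statements concern the $d$-wave branch of the mean-field theory, with a doping-independent band and coupling. They do not address fluctuations or competing orders, nor bands with $t'>t/2$, for which the points $(\pi,0)$ and $(0,\pi)$ are no longer saddles.

\appendix
\section{Properties of the pairing kernel}

We use units $\pi T=1$, so that $\lambda=6/5$, and the Matsubara expansion
\begin{equation}
K_T(s)=\frac2\pi\sum_{j=1,3,5,\dots}\frac1{s^2+j^2}.
\end{equation}

\subsection*{Proof of (K1)}

For $s=ju\ge0$, the $j$th term of $\psi$ is a negative multiple of
\begin{equation}
\lambda ju(1+u^2)-3u^2+1\ \ge\ \tfrac15(6u^3-15u^2+6u+5).
\end{equation}
The cubic equals $5$ at $u=0$. At its only local minimum, $u=(5+\sqrt{13})/6$, it equals $(20-13u)/3>0$. Hence $\psi(s)<0$ for $s\ge0$.

For negative arguments, write $\psi(-s)=\lambda w(s)-w'(s)$, with $w=-K_T'$ and $s>0$. Since $w(s)/s$ is strictly decreasing, $w'<w/s$. Thus $\psi(-s)>0$ for $s\ge5/6$. On $(0,1)$ every term of $w''$, proportional to $s(s^2-j^2)/(s^2+j^2)^4$, is negative. At any zero of $\lambda w-w'$, the derivative of this function is therefore $\lambda^2w-w''>0$. So there is exactly one zero, $s_0$.

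\subsection*{Proof of (K2)}

We use $\int_0^\infty x^{-1/2}(x-z)^{-1}dx=\pi(-z)^{-1/2}$ at $z=m+ij$. With $R_j=\sqrt{m^2+j^2}$ and $\theta_j=\arctan(m/j)$, this gives
\begin{align}
F'&=\sum_j\frac{\sin(\frac\pi4-\frac32\theta_j)}{jR_j^{3/2}},\label{eq:F1}\\
F''+\lambda F'&=\sum_j\frac1{jR_j^{3/2}}
\Big[\lambda\Big(1-\frac1j\Big)\sin\Big(\frac\pi4-\frac32\theta_j\Big)-\frac{q(\theta_j)}j\Big],\label{eq:F2}
\end{align}
where
\begin{equation}
q(\theta)=\frac65\sin\Big(\frac32\theta-\frac\pi4\Big)+\frac32\cos\theta\,\sin\Big(\frac\pi4+\frac52\theta\Big).
\end{equation}
Bounding the two terms of $q$ separately on five intervals, we find:
\begin{center}
\begin{tabular}{cccc}
$\theta$ & first term $\ge$ & second term $\ge$ & $q>$\\ \hline
$0^\circ$--$10^\circ$ & $-\frac65\sin45^\circ$ & $\frac32\cos10^\circ\sin45^\circ$ & $0.19$\\
$10^\circ$--$30^\circ$ & $-3/5$ & $9/8$ & $0.52$\\
$30^\circ$--$42^\circ$ & $0$ & $\frac34\cos42^\circ$ & $0.55$\\
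$42^\circ$--$54^\circ$ & $\frac65\sin18^\circ$ & $0$ & $0.37$\\
$54^\circ$--$90^\circ$ & $\frac65\sin36^\circ$ & $-\frac{15}4(\pi/10)^2$ & $0.33$
\end{tabular}
\end{center}
In the last line we used $\cos\theta\le\pi/2-\theta$ and $\sin(\frac\pi4+\frac52\theta)\ge-\frac52(\theta-\frac{3\pi}{10})$.

The term $j=1$ of Eq.~(\ref{eq:F2}) is $-R_1^{-3/2}q(\theta_1)$. Since $q>0$, a term with $j\ge3$ can be positive only if $\theta_j<30^\circ$, i.e., $j>\sqrt3\,m$. It is then at most $(\lambda/\sqrt2)j^{-5/2}$. It therefore suffices to show that
\begin{equation}
S\equiv0.85\,R_1^{3/2}\sum_{j\ge3,\ j>\sqrt3m}j^{-5/2}<q(\theta_1).
\end{equation}
By convexity,
\begin{equation}
\sum_{j\ge5}j^{-5/2}\le5^{-5/2}+\tfrac13\,6^{-3/2}<0.0406,\qquad \sum_{j\ge3}j^{-5/2}<0.105 .
\end{equation}
As $R_1=1/\cos\theta_1$, this gives $S<0.10$ for $\theta_1\le10^\circ$, and $S<0.26$ for $\theta_1\le60^\circ$. For $\theta_1>60^\circ$, put $L=\sqrt3\,m>3$. Then $R_1<2L/3$, and the sum is at most $L^{-5/2}+\frac13L^{-3/2}<\frac23L^{-3/2}$. Hence $S<0.85\,(2/3)^{5/2}<0.31$. In every case $S<q(\theta_1)$, by the table.

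It follows that $e^{\lambda m}F'(m)$ is strictly decreasing for $m\ge0$. At $m=1/\sqrt3$ the first term of Eq.~(\ref{eq:F1}) vanishes and all the others are positive. At $m=2/3$ the first term is less than $-0.073$, while the term $j=3$ and the sum over $j\ge5$ are each less than $0.029$. The zero of $F'$ thus lies between $1/\sqrt3$ and $2/3$, in units of $\pi T$.

\subsection*{Proof of (K3)}

For $\tau=0$ there is nothing to prove beyond $K_T'<0$ for $s>0$. Let $\tau>0$. The kernel $\bar K$ is a positive combination of the functions
\begin{equation}
k_\omega(s)=\Big\langle\frac1{(s+\tau\cos k_z)^2+\omega^2}\Big\rangle
=-\frac1\omega\,{\rm Im}\,\Gamma(s+i\omega),\qquad \Gamma(z)=(z^2-\tau^2)^{-1/2},
\end{equation}
with $\omega=1,3,\dots$. The condition $T\ge T_0$ means that $\tau\le\sqrt2\,\omega$ for all of them. It is enough to prove (K3) for each $w_\omega=-k_\omega'$. The first expression for $k_\omega$ shows that $w_\omega(s)>0$ for $s\ge\tau$. We need two more facts.

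(a) \emph{$w_\omega$ is strictly increasing on $[0,\tau]$.} By scaling, take $\omega=1$ and $\tau\le\sqrt2$. Let $z=s+i$, with $0<s\le\tau$. Since $\Gamma''=(2z^2+\tau^2)(z^2-\tau^2)^{-5/2}$,
\begin{equation}
k_1''=|\Gamma''|\sin\big(\tfrac52\phi-\vartheta\big),\qquad
\phi=\pi-\arctan\frac{2s}{1+\tau^2-s^2},\qquad \vartheta=\arg(2z^2+\tau^2),
\end{equation}
where $\phi=\arg(z^2-\tau^2)$ and $0<\vartheta<\phi$. We show that $\pi<\frac52\phi-\vartheta<2\pi$.

For the upper bound, note that $\pi-\phi\ge\arctan(2s/3)$. Also $\vartheta\ge\arg(z^2+1)=\pi/2-\arctan(s/2)$. Hence $\frac52(\pi-\phi)>\pi/2-\vartheta$, as required.

For the lower bound, if $\phi\ge2\pi/3$ then $\frac52\phi-\vartheta>\frac32\phi\ge\pi$. If $\phi<2\pi/3$, then $2s>\sqrt3$. In this case ${\rm Re}(2z^2+\tau^2)\ge3s^2-2>0$, so $\vartheta<\pi/2$. Moreover $\pi-\phi\le\arctan2\sqrt2<2\pi/5$, so $\frac52\phi>3\pi/2$. The lower bound follows again. Thus $k_1''<0$ on $(0,\tau]$.

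(b) \emph{$w_\omega(\tau+x)>w_\omega(\tau-x)$ for $0<x\le\tau$.} The function
\begin{equation}
H(x,\omega)=\omega[w_\omega(\tau+x)-w_\omega(\tau-x)]
={\rm Im}\,[\Gamma'(\tau+x+i\omega)-\Gamma'(\tau-x+i\omega)]
\end{equation}
is harmonic in the half-strip $0<x<\tau$, $\omega>0$. It vanishes at $x=0$ and as $\omega\to\infty$. At $x=\tau$ it equals $\omega w_\omega(2\tau)>0$. At $\omega=0$ it equals $s(\tau^2-s^2)^{-3/2}\ge0$, with $s=\tau-x$.

The only singular point is the corner $x=\omega=0$. In polar coordinates $(R,\delta)$ about it, $H=O(R^{-3/2})$. We add $\eta R^{-7/4}\cos[\frac74(\delta-\frac\pi4)]$, with $\eta>0$, which is harmonic, positive in the closed quadrant, and dominant at the corner. The minimum principle, followed by $\eta\to0$, gives $H\ge0$. The strong minimum principle then gives $H>0$ in the interior.

Now (a) and $w_\omega(0)=0$ give positivity on $(0,\tau]$. Let $0\le u<v$ and $u+v\le2\tau$. If $v\le\tau$, then $w_\omega(u)<w_\omega(v)$ by (a). If $v>\tau$, then (a) and (b) give $w_\omega(u)\le w_\omega(2\tau-v)<w_\omega(v)$.

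\section{Splitting of the dome by interlayer hopping}

Let $t'=0$. By particle-hole symmetry, $\rho=1/2$ corresponds to $\mu=0$ at all temperatures, and $\chi'(0,T)=0$. The expression in Eq.~(\ref{eq:curv}) for the curvature applies at this point. If $\chi''(0,T)>0$ at $T=T_c(1/2)$, then half filling is a strict local minimum of $T_c$. The maximum is then attained at two or more dopings.

First let $t\to0$, so that $\chi''\to\bar K''$. In units $\pi T=1$,
\begin{equation}
\bar K''(0)=\frac2\pi\sum_j\frac{\tau^2-2j^2}{j\,(j^2+\tau^2)^{5/2}} .
\end{equation}
At $T=0.4\,t_z$ one has $\tau=5/\pi$. The term $j=1$ of the sum exceeds $0.022$, and the term $j=3$ exceeds $-0.012$. The remainder exceeds $-2\sum_{j\ge5}j^{-4}>-0.005$. Hence, for small $t$ and $|V|=1/\chi(0,0.4t_z)$, $T_c(\rho)$ has a local minimum of height $0.4\,t_z$.

Now let $0<t_z<2t$ be arbitrary. Since $E=-4tXY$, the function $N$ is a rescaling of the density of $e=XY$,
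\begin{equation}
f(e)=\frac8{\pi^2}\int_{|e|}^1\frac{dX}{X^2}\sqrt{(1-X^2)(X^2-e^2)} .
\end{equation}
Let ${\bf K}$ and ${\bf E}$ be the complete elliptic integrals of modulus $\sqrt{1-e^2}$. Differentiating, and substituting $X^2=1-(1-e^2)\sin^2\theta$, we obtain for $0<|e|<1$
\begin{equation}
f'(e)=-\frac8{\pi^2}\frac{{\bf E}-e^2{\bf K}}e,\qquad f''(e)=\frac8{\pi^2}\frac{{\bf E}}{e^2}.
\end{equation}
Since ${\bf E}>1$, it follows that $N(E)=-C\ln|E|+Q(E)$ for $|E|<4t$, with $C>0$. Here $Q'$ is continuous, and $Q''$ is positive and continuous except for a logarithmic divergence at $E=0$.

The three-dimensional weighted density of states is $\bar N(E)=\langle N(E+\tau\cos k_z)\rangle$. For $|E|<\tau$ the logarithm averages to the constant $\ln(\tau/2)$, which produces the plateau discussed in Ref.~\onlinecite{Shimahara}. The remainder makes this plateau convex: near $E=0$, $\bar N''=\langle Q''(E+\tau\cos k_z)\rangle$ is continuous and positive.

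Let $\zeta$ be a smooth cutoff supported in this neighborhood and equal to one near zero. Then
\begin{equation}
\chi''(0,T)=\int(\zeta\bar N)''K_T\,dE+\int(1-\zeta)\bar N K_T''\,dE .
\end{equation}
As $T\to0$, the second integral stays bounded, while the first diverges as $\bar N''(0)\ln(1/T)$. Since $T_c\le|V|/4$, the dome is split for all sufficiently small $|V|$.

\end{document}
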